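\documentclass[journal]{IEEEtran}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage[T1]{fontenc}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ER}{\ensuremath{\exists\mathbb{R}}}
\newcommand{\UR}{\ensuremath{\forall\mathbb{R}}}
\newcommand{\net}{\mathcal{N}}
\newcommand{\im}{\mathrm{i}}
\newcommand{\ee}{\mathrm{e}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\Imag}{Im}
\DeclareMathOperator{\diag}{diag}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}

\title{D-Stability is $\forall\mathbb{R}$-Complete}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A matrix is D-stable if it stays stable under every positive scaling of
its rows. Characterizing these matrices has been an open problem since
1958, with exact criteria known for small orders and special patterns.
This paper proves that D-stability is complete for the universal theory
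of the reals, even for sparse matrices with entries in $\{-1,0,1\}$.
Strong D-stability, total stability, and D-semistability are complete
for the same class, and D-stability is coNP-hard already on
series-parallel graphs.
\end{abstract}

\section*{Nomenclature}
\begin{tabular}{ll}
$D$ & positive diagonal matrix\\
$A[S]$ & principal submatrix of $A$ on the index set $S$\\
$\net$ & network\\
$p$ & number of oscillators\\
$x_j,y_j$ & phasors of oscillator $j$\\
$w$ & vector of all phasors\\
$J$ & map $(x_j,y_j)\mapsto(y_j,-x_j)$\\
$R$ & matrix of loads\\
$A_\net$ & matrix of the network $\net$\\
$\delta_j$ & tuning of oscillator $j$\\
$h$ & hub voltage\\
$u_j$ & voltage of line $j$\\
$\theta_j$ & phase angle of line $j$\\
$\Gamma$ & the ray $\{\im t: t\geq 0\}$\\
$\Phi$ & system of real equations\\
$|\cdot|$, $\|\cdot\|$ & Euclidean norm, operator norm
\end{tabular}

\section{Introduction}

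Models of markets, ecosystems, and decentralized controllers often have
known interactions but unknown rates of adjustment. Their analysis leads
to the \emph{D-stability} problem of Arrow and McManus \cite{arrow}:
decide whether $\dot v=DAv$ is asymptotically stable for every positive
diagonal matrix $D$. Finding a usable characterization of the D-stable
matrices is a long-standing open problem of matrix analysis
\cite{hershkowitz,kushel}.

Exact criteria exist for orders three \cite{cain} and four
\cite{kanovei}, for tridiagonal matrices \cite{carlson}, and for
matrices whose graph is a forest \cite{berman}. For general matrices,
many sufficient conditions are available \cite{johnson,kushel}. Chen,
Fan, and Yu \cite{chen} expressed D-stability through a real structured
singular value, a quantity that is NP-hard to compute in general
\cite{braatz}. This suggests hardness but does not prove it, since the
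reduction goes in the opposite direction. Stability of interval matrices
\cite{nemirovskii} and recognition of P-matrices \cite{coxson} are known
to be hard, but they are different problems. We are not aware of an
earlier hardness proof for D-stability itself.

This paper determines the complexity exactly: D-stability is
\UR-complete, and so are its robust, hereditary, and weak variants. The
method comes from power systems. Lehmann, Grastien, and Van Hentenryck
\cite{lehmann} proved AC-feasibility NP-hard on a star. In their proof
the flow on each line moves along an arc, and conservation at the load
becomes a sum of terms of one sign, which pins every line to an end of
its arc. Here the entries of $D$ take over the role of the phase angles.
A balance of real power enforces all conservation laws at once, and
their argument then gives coNP-hardness. Adding an element that doubles
a phase angle lets the star solve polynomial equations.

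\section{Problem Definition}

This section defines the stability notions and the networks from which
all hard instances are built. The input is a square rational matrix $A$.
A matrix is \emph{Hurwitz} if all its eigenvalues have negative real
part. The matrix $A$ is
\begin{itemize}
\item \emph{D-stable} if $DA$ is Hurwitz for every positive diagonal $D$;
\item \emph{D-semistable} if no such $DA$ has an eigenvalue with
positive real part;
\item \emph{totally stable} if all its principal submatrices are
D-stable;
\item \emph{strongly D-stable} \cite{abed} if all real matrices in some
neighborhood of $A$ are D-stable.
\end{itemize}
The \emph{graph} of $A$ joins $k\neq l$ when $a_{kl}$ or $a_{lk}$ is
nonzero.

The class \ER{} contains the problems that reduce in polynomial time to
deciding whether a Boolean combination of integer polynomial equations
and inequalities has a real solution \cite{schaefer}. The class \UR{}
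contains their complements, and
$\mathrm{coNP}\subseteq\UR\subseteq\mathrm{PSPACE}$. D-stability is in
\UR, because it fails exactly when there are $D$, $v\neq0$, and
$\lambda$ with $DAv=\lambda v$ and $\re\lambda\geq0$. The same holds for
D-semistability, with $\re\lambda>0$. For total stability, allow
diagonal entries $d_k=0$ and require $v_k=0$ at those indices.

A \emph{network} $\net$ has $p$ \emph{oscillators} and a set of
\emph{loads}. Oscillator $j$ carries two complex numbers $x_j$ and
$y_j$, and $w\in\C^{2p}$ collects them all. A load is a homogeneous
linear equation in $w$ with integer coefficients, and the loads together
read $Rw=0$. A \emph{mode} of $\net$ is a vector $w\neq0$ for which
there are \emph{tunings} $\delta_j>0$ with
\begin{equation}\label{eq:mode}
Rw=0,\qquad y_j=\im\delta_jx_j\quad\text{for all }j.
\end{equation}
Let $J$ be the real skew-symmetric matrix that maps each pair
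$(x_j,y_j)$ to $(y_j,-x_j)$. The matrix of the network is
\[
A_\net:=\begin{pmatrix}J&R^T\\-R&-I\end{pmatrix}.
\]

Our networks are stars with three kinds of oscillators.
\begin{itemize}
\item Oscillator $0$ is the \emph{hub}, with voltage $h:=x_0$.
\item A \emph{line} $j$ comes with the load $x_j+y_j=h$. Its voltage is
$u_j:=y_j-x_j$.
\item A \emph{probe} $(X,Y)$ is an oscillator $k$ with the two loads
$x_k=X$ and $y_k=Y$, where $X$ and $Y$ are integer linear forms in $h$
and the line voltages.
\end{itemize}
A star may have further loads. If \eqref{eq:mode} holds with $h=0$, then
$y_0=0$, every line vanishes because $(1+\im\delta_j)x_j=0$, and so does
every probe. Hence every mode of a star can be scaled to have $h=1$.

\section{D-Stability on Series-Parallel Graphs is coNP-Hard}

This section carries the star reduction of \cite{lehmann} over to
D-stability. The first lemma says that a scaling fails to be stable only
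if no load dissipates power. It is a semidefinite Lyapunov argument of
the kind used in \cite{carlson}.

\begin{lemma}\label{lem:mode}
$A_\net$ is D-stable if and only if $\net$ has no mode.
\end{lemma}
\begin{proof}
Let $DA_\net v=\lambda v$ with $v=(w,\rho)\neq0$ and $\re\lambda\geq0$.
Since $A_\net$ is skew-symmetric apart from its diagonal,
\[
0\leq(\re\lambda)\,v^*D^{-1}v=\re(v^*A_\net v)=-\sum_k|\rho_k|^2 .
\]
Hence $\re\lambda=0$, $\rho=0$, and $w\neq0$. The second block row now
gives $Rw=0$. The first gives $d_{x_j}y_j=\lambda x_j$ and
$-d_{y_j}x_j=\lambda y_j$, so $\lambda\neq0$. After conjugating if
necessary, $\lambda=\im\omega$ with $\omega>0$, and $w$ is a mode with
$\delta_j=\omega/d_{x_j}$.

Conversely, given a mode $w$, set
\begin{equation}\label{eq:scaling}
d_{x_j}:=1/\delta_j,\qquad d_{y_j}:=\delta_j,
\end{equation}
and set the other diagonal entries of $D$ to $1$. Then $(w,0)$ is an
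eigenvector of $DA_\net$ with eigenvalue $\im$.
\end{proof}

\noindent
The second lemma shows that a line behaves like an AC line whose voltage
magnitudes are fixed at one.

\begin{lemma}\label{lem:arc}
Let $x+y=1$ and $u=y-x$. Then $y=\im\delta x$ for some $\delta>0$ if and
only if $u=\ee^{\im\theta}$ for some $0<\theta<\pi$. In that case
$\delta=\cot(\theta/2)$.
\end{lemma}
\begin{proof}
The equation $y=\im\delta x$ is equivalent to
$u=(\im\delta-1)/(\im\delta+1)$. The map
$\theta\mapsto\delta=\cot(\theta/2)$ is a bijection from $(0,\pi)$ to
$(0,\infty)$, and it turns this fraction into $\ee^{\im\theta}$.
\end{proof}

\noindent
The ends of the arc would need $\delta\in\{0,\infty\}$ and cannot be
reached. The reduction therefore uses one extra line as a small slack.

\begin{theorem}\label{thm:sp}
D-stability is coNP-hard for integer matrices whose graph has treewidth
two.
\end{theorem}
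\begin{proof}
The NP-hard subset sum problem asks whether some of the positive
integers $m_1,\dots,m_n$ add up to $W$. Put $M:=\sum_jm_j$ and
$t:=2W-M$. The instance is solvable exactly when
$\sum_jm_j\sigma_j=t$ for some $\sigma\in\{-1,1\}^n$. Let $\net$ be the
star with lines $1,\dots,n+1$, no probes, and the one further load
\[
6\sum_{j\leq n}m_jy_j-2y_{n+1}=(6W-1)h.
\]
For $h=1$ we have $2y_j=1+u_j$, and this load becomes
\begin{equation}\label{eq:load}
3\sum_{j\leq n}m_ju_j-3t=u_{n+1}.
\end{equation}

In the graph of $A_\net$, let $\rho_j$ be the load of line $j$ and
$\rho_0$ the further load. Each line forms a triangle $x_jy_j\rho_j$,
attached to the rest by the edges $\rho_jx_0$ and $y_j\rho_0$. The only
other edges are $x_0\rho_0$ and $x_0y_0$. Eliminating $y_0$ and then
$x_j,y_j,\rho_j$ for each $j$ never meets a degree above two, so the
treewidth is two. By Lemma~\ref{lem:mode}, it remains to show
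\[
\net\text{ has a mode}\iff\text{the instance is solvable}.
\]

\noindent
Case 1: the instance is solvable.\\
For $j\leq n$ put $u_j:=\sigma_j\cos\varphi+\im\sin\varphi$. The left
side of \eqref{eq:load} equals $3t(\cos\varphi-1)+3\im M\sin\varphi$.
Its modulus is $0$ at $\varphi=0$ and at least $3$ at $\varphi=\pi/2$,
so it is $1$ for some $\varphi\in(0,\pi/2)$. Its imaginary part is then
positive, and we take it as $u_{n+1}$. With $x_0=1$ and $y_0=\im$,
Lemma~\ref{lem:arc} gives a mode.

\medskip\noindent
Case 2: $\net$ has a mode.\\
Scale it to $h=1$, so that $u_j=\ee^{\im\theta_j}$ with
$0<\theta_j<\pi$. The imaginary part of \eqref{eq:load} gives
$3\sum_{j\leq n}m_j\sin\theta_j\leq1$, where all summands are positive.
Choose $\sigma_j\in\{-1,1\}$ nearest to $\cos\theta_j$. Then
$|\sigma_j-\cos\theta_j|\leq\sin\theta_j$, and the real part of
\eqref{eq:load} yields
\[
3\Big|\sum_{j\leq n}m_j\sigma_j-t\Big|
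\leq3\sum_{j\leq n}m_j\sin\theta_j+|\cos\theta_{n+1}|\leq2 .
\]
By integrality, $\sum_jm_j\sigma_j=t$.
\end{proof}

\section{D-Stability is $\forall\mathbb{R}$-Complete}

This section uses the whole arc of a line, whose cosine now stores a
real unknown. Throughout, $O(\cdot)$ hides absolute constants only. Call
a system $\Phi$ in real unknowns $c_1,\dots,c_n$ \emph{small} if
\begin{itemize}
\item each equation is either a squaring $c_l=c_k^2$ or a linear
equation $a_0+\sum_ja_jc_j=0$ with integer coefficients and
$|a_0|+\sum_j|a_j|\leq1000$, and
\item all its real solutions lie in $[-1/2,1/2]^n$.
\end{itemize}

\begin{lemma}\label{lem:small}
Deciding whether a small system has a real solution is \ER-hard.
\end{lemma}
\begin{proof}
It is \ER-hard to decide whether equations of the forms $\xi=1$,
$\xi+\xi'=\xi''$, and $\xi\xi'=1$ have a solution with all unknowns in
$[1/2,2]$ \cite{abrahamsen}. Express each range by
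$(4\xi-5)^2+\eta^2=9$ with a new unknown $\eta$, and each product by
$(\xi+\xi')^2-\xi^2-\xi'^2=2$. Name every squared expression and every
square by a new unknown. The result consists of linear equations and
squarings, and its real solutions are bounded by $16$ in absolute value.
Substitute $\xi=32c$ for every unknown. A squaring becomes $c'=32c^2$,
which we write as $c''=c^2$ and $c'=32c''$.
\end{proof}

\noindent
The star $\net_\Phi$ of a small system has a line $j$ for every unknown
$c_j$, a reference line $r$, and the further load $y_0=u_r$. For each
squaring $c_l=c_k^2$, it has two new lines $a$ and $b$, with unknowns
$c_a$ and $c_b$, two new linear equations
\begin{equation}\label{eq:aux}
10c_a=7+c_k,\qquad 50c_b=c_l+14c_k-1,
\end{equation}
and the \emph{doubling probe}
\[
(u_a,\;u_b-h).
\]
For each linear equation $a_0+\sum_ja_jc_j=0$, including those in
\eqref{eq:aux}, it has the \emph{linear probe}
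\[
\Big(h,\;a_0h+\sum_ja_ju_j+Ku_r\Big),\qquad K:=1+\sum_j|a_j|.
\]
The doubling probe will force $\theta_b=2\theta_a$. Computing with
angles in this way goes back to Kempe's linkages \cite{kempe}. The
constants are chosen so that, given \eqref{eq:aux},
\begin{equation}\label{eq:identity}
50(c_b-2c_a^2+1)=c_l-c_k^2 .
\end{equation}
The next two lemmas pass from solutions to modes and back. Their
quantitative parts are needed in Section~\ref{sec:robust}.

\begin{lemma}\label{lem:forward}
Every solution $c$ of a small system $\Phi$ gives a mode $w^\circ$ of
$\net_\Phi$ with $h=1$, $u_r=\im$, $\re u_j=c_j$, and with $\delta_j$
and $1/\delta_j$ all $O(1)$. Moreover, if $w$ is any vector that has
$y_j=\im\delta_jx_j$ for these tunings and hub voltage $h$, then every
entry of $w-hw^\circ$ is $O(|Rw|)$.
\end{lemma}
\begin{proof}
Define $c_a$ and $c_b$ by \eqref{eq:aux} and put $c_r:=0$. Then
$0.65\leq c_a\leq0.75$, and $|c_j|\leq3/4$ for every line $j$. Set
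$h:=1$ and $u_j:=\ee^{\im\theta_j}$ with $\theta_j:=\arccos c_j$, and
let the loads determine all entries of $w^\circ$.

The hub has tuning $1$. By Lemma~\ref{lem:arc}, line $j$ has tuning
$\cot(\theta_j/2)\in[1/3,3]$. A linear probe has $X=1$ and
$Y=\im(K+\sum_ja_j\sin\theta_j)$, so its tuning lies in $[1,2K]$. By
\eqref{eq:identity}, $\cos\theta_b=\cos2\theta_a$, and
$\theta_a<\pi/2$ gives $u_b=u_a^2$. Hence a doubling probe has
$Y/X=u_a-\bar u_a$, and its tuning is $2\sin\theta_a\in[1,2]$.

For the last claim, replace $w$ by $w-hw^\circ$. This leaves $Rw$
unchanged and makes $x_0=y_0=0$. On a line, $(1+\im\delta_j)x_j$ is then
an entry of $Rw$, so $x_j$ and $y_j$ are $O(|Rw|)$. The loads of the
probes give the same bound for the remaining entries.
\end{proof}

\noindent
Call $w$ an \emph{$\varepsilon$-mode} if $h=1$, every entry of $Rw$ has
modulus at most $\varepsilon$, and every product $\bar x_jy_j$ is within
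distance $\varepsilon$ of the ray $\Gamma$. A mode with $h=1$ is a
$0$-mode. We will use the identity
\begin{equation}\label{eq:power}
4\bar xy=|z|^2-|u|^2+2\im\,\Imag(\bar zu),
\end{equation}
where $z=x+y$ and $u=y-x$.

\begin{lemma}\label{lem:backward}
There is an absolute constant $\varepsilon_0>0$ with the following
property. If $\net_\Phi$ has an $\varepsilon$-mode with
$0\leq\varepsilon\leq\varepsilon_0$, then some $c\in[-1,1]^n$ satisfies
every equation of $\Phi$ up to $O(\varepsilon)$, and
$|u_j-u_r|\leq\sqrt2\,|c_j|+O(\varepsilon)$ for all $j\leq n$.
\end{lemma}
\begin{proof}
On a line, $x_j+y_j=1+O(\varepsilon)$. By \eqref{eq:power},
$|u_j|^2=1+O(\varepsilon)$ and $\Imag u_j\geq-O(\varepsilon)$. Hence
$u_j=\ee^{\im\theta_j}+O(\varepsilon)$ for some $\theta_j\in[0,\pi]$.
Put $c_j:=\cos\theta_j$. The loads show that all entries of $w$ are
$O(1)$.

Now use $\re(\bar x_ky_k)=O(\varepsilon)$ for the other oscillators. At
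the hub this gives $c_r=O(\varepsilon)$. At a linear probe it then gives
$a_0+\sum_ja_jc_j=O(\varepsilon)$. In particular \eqref{eq:aux} holds up
to $O(\varepsilon)$. Since $|c_k|,|c_l|\leq1$, we get $c_a\geq0$ and
$|c_b|\leq1/2$ when $\varepsilon_0$ is small. Thus
$\theta_a\in[0,\pi/2]$ and $\theta_b\in[\pi/3,2\pi/3]$. At a doubling
probe,
\begin{align*}
O(\varepsilon)&=\cos(\theta_b-\theta_a)-\cos\theta_a\\
&=-2\sin(\theta_b/2)\sin(\theta_b/2-\theta_a).
\end{align*}
Here $\sin(\theta_b/2)\geq1/2$ and $|\theta_b/2-\theta_a|\leq\pi/3$, so
$\theta_b=2\theta_a+O(\varepsilon)$. Therefore
$c_b=2c_a^2-1+O(\varepsilon)$, and \eqref{eq:identity}, which holds up
to $O(\varepsilon)$, gives $c_l=c_k^2+O(\varepsilon)$.

The last claim follows from $c_r=O(\varepsilon)$ and the inequality
$|\ee^{\im\theta}-\im|\leq\sqrt2\,|\cos\theta|$ on $[0,\pi]$.
\end{proof}

\noindent
These lemmas combine into the central theorem of the paper.

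\begin{theorem}\label{thm:main}
D-stability is \UR-complete. This remains true for matrices that have
entries in $\{-1,0,1\}$, have $O(1)$ nonzero entries per row, and are
skew-symmetric off the diagonal.
\end{theorem}
\begin{proof}
Membership was shown in Section~II. Let $\Phi$ be a small system. The
star $\net_\Phi$ can be built in polynomial time, and we claim
\[
A_{\net_\Phi}\text{ is D-stable}\iff\Phi\text{ has no solution}.
\]

\noindent
Case 1: $\Phi$ has a solution.\\
Lemma~\ref{lem:forward} gives a mode, so $A_{\net_\Phi}$ is not D-stable
by Lemma~\ref{lem:mode}.

\medskip\noindent
Case 2: $A_{\net_\Phi}$ is not D-stable.\\
Lemma~\ref{lem:mode} gives a mode, which we scale to $h=1$.
Lemma~\ref{lem:backward} with $\varepsilon=0$ gives a solution of
$\Phi$.

\medskip\noindent
Together with Lemma~\ref{lem:small}, this proves \UR-hardness. To obtain
the restricted form, note that the absolute values of the coefficients
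of each load sum to $O(1)$. Replace each oscillator by a chain of
copies, with loads $x'=x''$ and $y'=y''$ between consecutive copies. In
the original loads, replace each term $\pm\mu x_j$, where $\mu$ is a
positive integer, by $\pm$ the sum of the $x$-entries of $\mu$ copies of
oscillator $j$. Do the same for $y_j$, and use every copy at most once.
The new network has a mode exactly when the old one does. Its load
matrix has entries in $\{-1,0,1\}$, with $O(1)$ nonzero entries per row
and at most three per column.
\end{proof}

\section{Strong D-Stability and D-Semistability are
$\forall\mathbb{R}$-Complete}\label{sec:robust}

The matrices $A_\net$ are always D-semistable, so the hardness above
concerns eigenvalues exactly on the imaginary axis. This section removes
that degeneracy by adding a weak source of power.

Call $v\neq0$ a \emph{critical vector} of $A$ if
$\bar v_k(Av)_k\in\Gamma$ for every $k$. If $DAv=\im\omega v$ with
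$\omega\geq0$ and $v\neq0$, then $v$ is critical. Since $A$ is real, a
matrix without critical vectors has no scaling $DA$ with an eigenvalue
on the imaginary axis. The interior of the set of D-stable matrices was
studied by Hartfiel \cite{hartfiel}. We prove the description of it that
we need.

\begin{lemma}\label{lem:interior}
$A$ is strongly D-stable if and only if it is Hurwitz and has no
critical vector. Such a matrix is totally stable.
\end{lemma}
\begin{proof}
We first observe that principal submatrices of a D-stable matrix are
D-semistable. This follows by letting $d_k\to0$ outside the index set.

Let $A$ be Hurwitz without critical vectors. The positive diagonal
matrices form a connected set, and no eigenvalue of $DA$ meets the
imaginary axis, so $A$ is D-stable. Both hypotheses are open conditions
on $A$, the second by compactness of the unit sphere. Hence $A$ is
strongly D-stable. A critical vector of $A[S]$, padded with zeros, would
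be critical for $A$. With the observation, this shows that $A[S]$ is
D-stable.

Conversely, a strongly D-stable matrix is Hurwitz. Suppose that it has a
critical vector $v$, and put $z:=Av$. If $v$ is a multiple of a real
vector, take it real and let $S$ be its support. Then $z$ vanishes on
$S$, so $(A+\eta vv^T)[S]$ has the eigenvalue $\eta|v|^2$. By the
observation, $A+\eta vv^T$ is not D-stable for any $\eta>0$, a
contradiction.

Otherwise $\re v$ and $\Imag v$ are linearly independent. Replace $v_k$
by $-\im\eta z_k$ when $v_k=0$, and $z_k$ by $\im\eta v_k$ when $z_k=0$.
The new vectors satisfy $z'_k=\im\gamma_kv'_k$ with $\gamma_k>0$, and
they tend to $v$ and $z$ as $\eta\to0$. With
$V:=(\re v',\Imag v')$ and $Z:=(\re z',\Imag z')$, the real matrix
\[
A':=A+(Z-AV)(V^TV)^{-1}V^T
\]
tends to $A$ and maps $v'$ to $z'$. So $\diag(1/\gamma_k)A'$ has the
eigenvalue $\im$, again a contradiction.
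\end{proof}

\noindent
The source must be too weak to pay for violating an unsolvable system.
We use the following case of \cite[Thm.~1]{jeronimo}. Let $q$ be an
integer polynomial of degree at most $4$ in $n\geq2$ variables, with
coefficients bounded by $H\geq6n$ in absolute value. If $q$ is positive
on $[-1,1]^n$, then on this box
\begin{equation}\label{eq:gap}
q\geq\big(2^{4-n/2}H\,4^n\big)^{-n8^n}.
\end{equation}
Numbers of this size are generated by repeated squaring, a standard
device for \ER{} \cite{schaefer}.

\begin{theorem}\label{thm:robust}
Every class of matrices that contains the strongly D-stable matrices and
is contained in the D-semistable matrices is \UR-hard. Strong
D-stability, total stability, and D-semistability are \UR-complete.
\end{theorem}
\begin{proof}
Lemma~\ref{lem:interior} places strong D-stability in \UR{} and shows
that total stability is such a class. With Section~II, only the first
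statement needs proof.

Let $\Phi$ be a small system with $n\geq2$ unknowns. Choose $L$ to be at
least $n$, at least the number of equations, and larger than a suitable
absolute constant. Put $N:=4L$. Extend $\Phi$ to a small system $\Phi^+$
by new unknowns $t_0,\dots,t_N$ and the equations
\[
4t_0=1,\qquad t_{k+1}=t_k^2\quad(0\leq k<N).
\]
Let $R$ be the load matrix of $\net_{\Phi^+}$, which has $p\geq N$
oscillators. Define the integer vector $e$ by $e^Tw=u_{t_N}-u_r$, and
put
\[
B_s:=J-R^TR+s\,ee^T .
\]
The reduction outputs $B:=B_s$ for $s=4^{-p}$. We write $X\lesssim Y$
when $X\leq Cp^CY$ for an absolute constant $C$. For example,
$\|R\|\lesssim1$. Since $p$ is large, a quantity that is
$\lesssim2^{-p/2}$ is as small as any step below requires.

\medskip\noindent
Case 1: $\Phi$ has a solution $\implies$ $B$ is not D-semistable.\\
Extend the solution to $\Phi^+$, take the mode $w^\circ$ of
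Lemma~\ref{lem:forward}, and define $D$ by \eqref{eq:scaling}. Then
$\|D\|$ and $\|D^{-1}\|$ are $O(1)$, and $D^{1/2}JD^{1/2}=J$. Hence $DB$
is similar to $T+sff^T$, where
\[
T:=J-F^TF,\qquad F:=RD^{1/2},\qquad f:=D^{1/2}e .
\]
Let $v$ be the unit vector along $D^{-1/2}w^\circ$. It satisfies
$Jv=\im v$ and $Fv=0$, so $Tv=\im v$ and $T^*v=-\im v$. Thus $T$
restricts to an operator $T'$ on $v^\perp$. Since $t_N\neq0$, we have
$e^Tw^\circ\neq0$ and $0<\kappa:=|v^*f|^2\lesssim1$.

We claim that $\|(\im-T')^{-1}\|\lesssim1$. Let $z\perp v$ be a unit
vector and suppose $\eta:=|(\im-T)z|\leq1$. Then
\[
|Fz|^2=\re\big(z^*(\im-T)z\big)\leq\eta,
\]
and so $|(\im-J)z|\lesssim\sqrt\eta$. The matrix $J$ is normal with
eigenvalues $\pm\im$. Hence the orthogonal projection $z_+$ of $z$ onto
$\ker(\im-J)$ satisfies $|z-z_+|\lesssim\sqrt\eta$ and
$|Fz_+|\lesssim\sqrt\eta$. The vector $w:=D^{1/2}z_+$ has
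$y_j=\im\delta_jx_j$ for all $j$, and $Rw=Fz_+$. By
Lemma~\ref{lem:forward}, its distance from $\C w^\circ$ is
$\lesssim\sqrt\eta$. So the distance of $z$ from $\C v$, which equals
$1$, is $\lesssim\sqrt\eta$. This proves the claim.

Let $\Omega$ be the disk $|\lambda-\im-s\kappa|\leq s\kappa/2$. It lies
in the open right half-plane. By the claim and a Neumann series,
$\|(\lambda-T')^{-1}\|\lesssim1$ on $\Omega$. With $f'$ the projection
of $f$ onto $v^\perp$, we have on $\Omega$
\begin{align*}
f^T(\lambda-T)^{-1}f&=\frac{\kappa}{\lambda-\im}+G(\lambda),\\
G(\lambda)&:=f'^*(\lambda-T')^{-1}f',
\end{align*}
and $|sG(\lambda)|\leq1/3$. Hence the continuous map
\[
\lambda\mapsto\im+\frac{s\kappa}{1-sG(\lambda)}
\]
sends $\Omega$ into itself, and it has a fixed point $\lambda$ by
Brouwer's theorem. At that point $sf^T(\lambda-T)^{-1}f=1$. So
$(\lambda-T)^{-1}f$ is an eigenvector of $T+sff^T$ with eigenvalue
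$\lambda$, and $\re\lambda>0$.

\medskip\noindent
Case 2: $\Phi$ has no solution $\implies$ $B$ is strongly D-stable.\\
It suffices to show that no $B_s$ with $0\leq s\leq4^{-p}$ has a
critical vector. Indeed, $B_0+B_0^T$ is negative semidefinite, so the
spectrum of $B_0$ lies in the closed left half-plane. Without critical
vectors, no $B_s$ has an eigenvalue on the imaginary axis. Then $B$ is
Hurwitz by continuity, and Lemma~\ref{lem:interior} applies.

Suppose that $w$ is a critical vector of $B_s$ with $|w|=1$, and put
$E:=|e^Tw|\lesssim1$. Summing the real parts of $\bar w_k(B_sw)_k$ gives
the power balance
\[
|Rw|^2=sE^2 .
\]
Hence $|Rw|$ and $|B_sw-Jw|$ are $\lesssim2^{-p}E$. The row of $x_j$
then shows that the distance of $\bar x_jy_j$ from $\Gamma$ is
$\lesssim2^{-p}E$. By \eqref{eq:power}, the entries of every line are
$\lesssim|h|+2^{-p/2}$. The loads extend this bound to all entries of
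$w$. As $|w|=1$, we get $1\lesssim|h|$.

Divide $w$ by $h$, and keep the names $w$ and $E=|e^Tw|$. We still have
$E\lesssim1$, and $w$ is now an $\varepsilon$-mode with
$\varepsilon\lesssim2^{-p}E$. Lemma~\ref{lem:backward} gives values in
$[-1,1]$ for the unknowns of $\Phi^+$. With $\tau:=|t_N|$, it also gives
$E\leq\sqrt2\,\tau+O(\varepsilon)$, so $E\leq2\tau$ and
$\varepsilon\lesssim2^{-p}\tau$. Therefore every equation of $\Phi^+$
holds with error at most $\tau/10$.

Put $\beta_k:=2^{-2^k}/2$, so that $\beta_0=1/4$ and
$\beta_{k+1}=2\beta_k^2$. We show $|t_k|\leq\beta_k+\tau/5$ by
induction. This holds for $k=0$, and since $\tau\leq1$,
\[
|t_{k+1}|\leq2\beta_k^2+\frac{2\tau^2}{25}+\frac{\tau}{10}
\leq\beta_{k+1}+\frac{\tau}{5}.
\]
For $k=N$ this gives $\tau\leq2^{-2^N}=2^{-16^L}$.

Finally, let $q$ be the sum of the squared errors of the equations of
$\Phi$. We have found a point of $[-1,1]^n$ at which
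\[
q\leq L\tau^2<2^{-16^L}.
\]
But $q$ is positive on this box, has degree at most $4$, and has
coefficients $O(L)$. So \eqref{eq:gap} gives $q\geq2^{-16^L}$ for large
$L$, a contradiction.

\medskip\noindent
The two cases and Lemma~\ref{lem:small} prove the theorem.
\end{proof}

\section{Conclusion}

This paper has established that D-stability and three of its variants
are \UR-complete, which limits the form that a characterization can
take. No exact test runs in polynomial time unless
$\mathrm{P}=\mathrm{NP}$. Failure of D-stability has no short,
efficiently checkable certificate unless $\mathrm{NP}=\ER$. Unless
$\ER=\UR$, D-stability is not equivalent to the solvability of any
system of polynomial or linear matrix inequalities that can be
constructed in polynomial time. This excludes exact versions of the
diagonal Lyapunov condition and sum-of-squares tests of fixed degree.

The proofs concern exact decisions. Theorem~\ref{thm:sp} uses entries
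written in binary, and the instability constructed in
Theorem~\ref{thm:robust} is doubly exponentially weak. They do not
address the cost of estimating a stability margin to a fixed tolerance.

\end{document}
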